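# Invariant random matrices with factorizing Fourier transform: a classification of Pólya ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Förster, Kieburg and Kösters characterized the weights of Pólya ensembles on Hermitian matrices and on $\mathrm{GL}_n(\mathbb C)$. For rectangular, antisymmetric and anti-self-dual matrices they found only a sufficient condition. We give necessary and sufficient conditions in these cases, including a test by one-variable inequalities. We then determine, without regularity assumptions, all finite invariant measures, positive or signed, whose Fourier transform factorizes. We also identify the exact scope of the earlier sufficient condition. For real symmetric and quaternionic Hermitian matrices we prove a sharp rigidity theorem that extends Gindikin's theorem from gamma laws to arbitrary laws.

## 1. Introduction

### 1.1 Setting

We consider two types of matrix spaces $M(n)$, with their usual compact group actions [FKK, §2.1].

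* **Type A.** Hermitian $n\times n$ matrices. The *spectrum* consists of the eigenvalues. Put
$$E=\mathbb R,\quad Z=i\mathbb R,\quad \gamma_k=k!,\quad D=\partial_x,\quad L=-\partial_x .$$
* **Type B.** Complex $n\times(n+\nu)$ matrices with $\nu\in\mathbb N_0$; or $i\,\mathrm o(2n)$ with $\nu=-\frac12$; or $i\,\mathrm o(2n+1)$ or $i\,\mathrm{usp}(2n)$ with $\nu=\frac12$. The *spectrum* consists of the $n$ squared singular values. Put
$$E=[0,\infty),\quad Z=(-\infty,0],\quad \gamma_k=k!\,(\nu+1)_k,$$
$$D=D_\nu=x\partial_x^2+(\nu+1)\partial_x,\qquad L=x^\nu\partial_xx^{1-\nu}\partial_x .$$

In both types $L$ is the formal adjoint of $D$. In type B, $L(x^\nu g)=x^\nu Dg$.

Let $\kappa(w)=\sum_k w^k/\gamma_k$ and $\kappa_z(x)=\kappa(xz)$, so that $D\kappa_z=z\kappa_z$. Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $C_n=\gamma_0\cdots\gamma_{n-1}$. By the Harish-Chandra and Berezin–Karpelevich formulas [FKK, §3], the uniform law on the orbit with spectrum $x$ has Fourier transform
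$$\Phi_n(x,z)=C_n\frac{\det[\kappa(x_iz_j)]}{\Delta(x)\Delta(z)},\qquad z\in Z^n .$$
Here $z=is$ in type A and $z=-s$ in type B, where $s$ is the spectrum of the dual variable. In particular $\Phi_n$ is continuous and $|\Phi_n|\le1$.

We identify finite invariant measures on $M(n)$ with finite symmetric measures $P$ on $E^n$, and write $\widehat P(z)=\int\Phi_n(x,z)\,P(dx)$. For $n=1$ this gives $\hat\mu(z)=\int\kappa_z\,d\mu$. Addition in $M(1)$ induces a convolution $*$ on $E$, which in type B is the Hankel convolution.

**Definition.** $\mathcal F_n$ is the set of finite complex measures $\mu$ on $E$ with $\mu(E)=1$ for which some finite invariant measure $P_n$ satisfies
$$\widehat P_n(z)=\prod_{j=1}^n\hat\mu(z_j).$$
The subset on which $P_n\ge0$ is denoted $\mathcal P_n$.

Projecting onto a corner $M(k)\subset M(n)$ sets $z_{k+1}=\dots=z_n=0$. Hence $\mathcal F_n\subset\mathcal F_k$ and $\mathcal P_n\subset\mathcal P_k$ for $k\le n$. For the same reason, every finite invariant measure with transform $\prod h(z_j)$, $h(0)=1$, arises from some $\mu\in\mathcal F_n$.

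Call a probability density $\omega$ *admissible* if it lies in the class of [FKK, Def. 2.3]. This requires that $L^j\omega$, $j<n$, exist classically and have finite absolute moments up to order $n-1$. In type B there is also a boundary condition at $0$. An admissible $\omega$ is a *Pólya weight* if $\Delta(x)\det[L^{j-1}\omega(x_i)]\ge0$ almost everywhere. By [FKK, Cor. 3.4, Rem. 3.5], this is equivalent to $\omega\,dx\in\mathcal P_n$.

A function $f$ is $\mathrm{PF}_n$ if $\det[f(x_i-y_j)]_{i,j\le k}\ge0$ for all $k\le n$ and all increasing $x,y$.

### 1.2 Previous results

Förster, Kieburg and Kösters [FKK, Thms. 2.9, 2.10] proved the following.

* In type A, an admissible $\omega$ is a Pólya weight if and only if it is $\mathrm{PF}_n$. There is a parallel statement for $\mathrm{GL}_n(\mathbb C)$.
* In type B, $\omega$ is a Pólya weight *if* $\hat\omega(-s)$ is the Laplace transform of a type A admissible $\mathrm{PF}_n$ density supported in $[0,\infty)$.

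They showed that the second condition is not necessary and left the characterization open. They also asked for a description of all signed measures with factorizing transform, and for extensions to real symmetric and self-dual matrices [FKK, §5].

Later work gives derivative formulas for spectral densities [KZ] and correlation kernels [CZ] under smoothness hypotheses. To my knowledge it does not settle these questions.

The case $n=\infty$ is classical: see [P, OV] for infinite matrices and [Hi] for variation diminishing Hankel kernels. At finite $n$, critical exponents are known for particular families: Wishart laws [G], $\cos^\alpha x$ on $(-\frac\pi2,\frac\pi2)$ [S2], and $(x_+e^{-x})^\alpha$ [Ka, Kh].

### 1.3 New results

Throughout, $n\ge2$ and $\operatorname{Wr}(u_1,\dots,u_k)=\det[u_j^{(i-1)}]$. For a probability measure $\mu$ and $t>0$, let $\omega_t$ be the density of its Gaussian smoothing. Its transform is $e^{tz^2}\hat\mu$ in type A and $e^{tz}\hat\mu$ in type B.

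**Theorem 1 (positivity).** *For every probability measure $\mu$ on $E$, the following are equivalent.*

*(a) $\mu\in\mathcal P_n$.*

*(b) $\det[(\delta_{y_i}*\mu)(A_j)]_{i,j\le k}\ge0$ for all $k\le n$, all points $y_1<\dots<y_k$ of $E$ and all intervals $A_1<\dots<A_k$.*

*(b′) The inequalities in (b) hold for $k=n$.*

*(c) $\operatorname{Wr}(\omega_t,L\omega_t,\dots,L^{k-1}\omega_t)>0$ in the interior of $E$, for all $k\le n$ and $t>0$.*

For smooth weights, the defining inequality in $n$ variables reduces to inequalities in one variable.

**Theorem 2 (one-variable test).** *In type B, let $\omega=x^\nu g$ be admissible, with $g$ of class $C^{3n-3}$ on the open set $U=\{x>0:g(x)>0\}$. Put*
$$\tau_k=\operatorname{Wr}(g,Dg,\dots,D^{k-1}g).$$
*Then $\omega$ is a Pólya weight if and only if $U=(0,b)$ for some $b\le\infty$ and, on $U$,*
$$\tau_1,\dots,\tau_n\ge0\qquad\text{and}\qquad\tau_1,\dots,\tau_{n-1}\text{ are nonincreasing}.$$

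For $n=2$, this says that $g$ is nonincreasing and $Dg/g$ is nondecreasing. For instance, take $\nu=0$ and $g=e^{-u}$ on $(0,a)$ with $u=1/(a-x)$, as in [FKK, Ex. 2.11]. Then $Dg/g=au^4-(2a+1)u^3+u^2$, so this is a Pólya weight exactly when $a\le\frac14$.

The next theorem answers the question on signed measures. Here $L^j\mu$ is the distribution $\varphi\mapsto\int D^j\varphi\,d\mu$ on $\mathbb R$.

**Theorem 3 (structure).** *A finite complex measure $\mu$ on $E$ of mass $1$ lies in $\mathcal F_n$ if and only if one of the following mutually exclusive conditions holds.*

*(R) For $0\le j<n$, $L^j\mu$ is a measure and $\int(1+|x|)^{n-1}\,d|L^j\mu|<\infty$. In this case*
$$P_n(dx)=\frac{\Delta(x)}{n!\,C_n}\det[L^{j-1}\mu(dx_i)]. \tag{1}$$

*(S) $\hat\mu(z)=\kappa(az)\prod_{j=1}^r(1-c_jz)^{-1}$, where $0\le r\le n-2$, $c_j\ne0$ and $1/c_j\notin Z$. Here $a\in\mathbb R$ in type A, and $a=0$ in type B.*

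*A measure of kind (S) lies in $\mathcal P_n$ if and only if all $c_j$ are real.*

Thus every factorizing law is a Pólya ensemble with measures as weights, apart from an explicit family of Wishart-type laws. Section 6 shows that "measure" cannot be replaced by "function" in (R).

The construction of [FKK], with its regularity assumptions dropped, yields exactly the transforms that work for every $\nu$.

**Theorem 4.** *Fix $n$ and a function $h$ on $[0,\infty)$ with $h(0)=1$. The following are equivalent.*

*(i) $\prod_{j=1}^nh(s_j)$ is the Fourier transform of an invariant probability law on complex $n\times(n+\nu)$ matrices for infinitely many $\nu\in\mathbb N_0$.*

*(ii) This holds for all $\nu\in\mathbb N_0$.*

*(iii) $h(s)=\int e^{-sy}\sigma(dy)$, where $\sigma$ is a probability measure on $[0,\infty)$ that is a point mass or has a $\mathrm{PF}_n$ density.*

Finally, rigidity persists where no determinantal formula is available. For conjugation-invariant Hermitian matrices, factorization of the Fourier transform is the same as independence of the diagonal entries.

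**Theorem 5.** *Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$ and $\beta=\dim_{\mathbb R}\mathbb F$. Let $X$ be a conjugation-invariant random Hermitian $n\times n$ matrix over $\mathbb F$, with independent diagonal entries of law $\mu$. Then one of the following holds.*

*(i) For every $\chi\in C_c^\infty(\mathbb R)$, $\int e^{isx}\chi(x)\,\mu(dx)=O(|s|^{-\beta(n-1)/2})$ as $|s|\to\infty$.*

*(ii) $X$ has the law of $aI+\sum_{j=1}^rc_j\xi_j\xi_j^*$, where $r\le n-2$, the numbers $a,c_j$ are real, and the $\xi_j\in\mathbb F^n$ are independent with density proportional to $e^{-|\xi|^2}$.*

The exponent is sharp, as $X=\sum_{j=1}^{n-1}\xi_j\xi_j^*$ shows. When $\mu$ is a gamma law of shape $p$, we recover Gindikin's restriction: $p\ge\beta(n-1)/2$ or $2p/\beta\in\{0,\dots,n-2\}$. For $\beta=1,4$ we do not obtain an analogue of Theorem 1.

## 2. Preliminaries

In type B, invariant measures on $M(1)$ are radial measures on $\mathbb R^{2\nu+2}$, with $x=|v|^2$. The operator $D$ is one quarter of the Laplacian in $v$, and $\kappa_z$ is a spherical average of plane waves. So in both types, ordinary Fourier analysis gives the following facts.

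**(F1)** Each $\varphi\in C_c^\infty(\mathbb R)$ has a representation $\varphi=\int_Z\kappa_z\,\eta(dz)$ on $E$, where all moments of $|\eta|$ are finite. Moreover $D^j\varphi=\int z^j\kappa_z\,\eta(dz)$ on $E$.

**(F2)** For finite measures $\sigma,\sigma'$ on $E$ and a polynomial $q$, we have $q(L)\sigma=\sigma'$ if and only if $q\hat\sigma=\hat\sigma'$. "If" follows from (F1). For "only if", test against $\kappa_z(x)\chi(x/R)$ with a smooth cutoff $\chi$, and let $R\to\infty$ using bounded convergence.

**(F3)** Each $L^j\omega_t$ is integrable and has transform $z^j\hat\omega_t$. It has a finite absolute moment of every order for which $\mu$ has one. In type B, $\omega_t=x^\nu g_t$ with $g_t$ entire.

We write $\det[\sigma_j(dx_i)]$ for the measure $\sum_\pi\operatorname{sgn}(\pi)\,\sigma_{\pi(1)}\otimes\dots\otimes\sigma_{\pi(k)}$.

**Lemma 6.** *If $\mu\in\mathcal F_n$, $k\le n$ and $\varphi_1,\dots,\varphi_k\in C_c^\infty(\mathbb R)$, then*
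$$\det[\langle L^{j-1}\mu,\varphi_i\rangle]_{i,j\le k}=C_k\int\frac{\det[\varphi_i(x_j)]}{\Delta(x)}\,P_k(dx), \tag{2}$$
*where the integrand is extended by continuity.*

*Proof.* Represent $\varphi_i$ by $\eta_i$ as in (F1). Integrate the identity $\det[z_i^{j-1}\hat\mu(z_i)]=\Delta(z)\widehat P_k(z)$ against $\eta_1\otimes\dots\otimes\eta_k$. Fubini's theorem applies because $|\Phi_k|\le1$. ∎

**Lemma 7.** *For finite complex measures $\sigma_1,\dots,\sigma_n$ on $E$, put*
$$Q=\frac{\Delta(x)}{n!\,C_n}\det[\sigma_j(dx_i)],\qquad F(z)=\frac{\det[\hat\sigma_j(z_i)]}{\Delta(z)} .$$
*If $Q$ is finite, then $\widehat Q=F$. If $Q\ge0$ and $F$ is bounded, then $Q$ is finite.*

*Proof.* For distinct $z_j$, Andréief's identity gives $\int\Phi_n(x,z)\,Q(dx)=F(z)$. The integral converges absolutely, with $\int|\Phi_n|\,d|Q|\le \mathrm{const}/|\Delta(z)|$. This proves the first claim.

Regard $w_\varepsilon=e^{-\varepsilon\|X\|^2}$, with the Euclidean norm, as a function of the spectrum. It is the Fourier transform of a Gaussian law, so $w_\varepsilon(x)=\int\Phi_n(x,z)N_\varepsilon(dz)$ for a probability measure $N_\varepsilon$. The density of $N_\varepsilon$ is proportional to $|\Delta(z)|^2$ times a product of Gaussian or gamma densities. Hence $1/|\Delta|$ is $N_\varepsilon$-integrable, and Fubini's theorem gives
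$$\int w_\varepsilon\,dQ=\int F\,dN_\varepsilon\le\sup|F|.$$
Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

## 3. Proof of Theorem 1

**(a)⇒(b).** This is a version for measures of the group integral in [FKK, Thm. 2.13]. Put $\sigma_j=\delta_{y_j}*\mu$, so that $\hat\sigma_j(z)=\kappa(y_jz)\hat\mu(z)$. Let $Q_y$ be the matrix convolution of $P_k$ with the uniform law on the orbit of $y$. Then
$$\Delta(y)\Delta(z)\widehat Q_y(z)=C_k\det[\hat\sigma_j(z_i)].$$
Integrating as in Lemma 6 gives
$$\det[\langle\sigma_j,\varphi_i\rangle]=\Delta(y)\int\frac{\det[\varphi_i(x_j)]}{\Delta(x)}\,Q_y(dx).$$
The integrand is nonnegative if the $\varphi_i$ are nonnegative and their supports are disjoint and in increasing order. Approximating indicator functions gives (b).

**(b)⇒(b′)** is trivial.

**(b′)⇒(a).** By (b′), the measure $\det[\sigma_j(dx_i)]$ is nonnegative on $\{x_1<\dots<x_n\}$. So the symmetric measure $\frac{\Delta(x)}{n!\,\Delta(y)}\det[\sigma_j(dx_i)]$ is nonnegative. By Lemma 7 it is a probability measure with transform $\Phi_n(y,z)\prod\hat\mu(z_j)$. Let $y\to0$ and apply Lévy's continuity theorem in $M(n)$.

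**(a)⇒(c).** Adding an independent Gaussian matrix shows that $\omega_t\in\mathcal P_k$ for $k\le n$. The resulting matrix has a continuous, strictly positive density $p$. Its spectrum therefore has density proportional to $p(x)\Delta(x)^2\prod x_i^\nu$, where the last product is omitted in type A.

Apply (2) with the $\varphi_i$ concentrating at distinct interior points $x_i$. This gives, for a constant $c>0$,
$$\det[L^{j-1}\omega_t(x_i)]_{i,j\le k}=c\,p(x)\,\Delta(x)\prod_i x_i^\nu>0\qquad(x_1<\dots<x_k). \tag{3}$$
Divide by $\Delta(x)$ and let the points coalesce to obtain (c).

**(c)⇒(a).** Smooth functions whose initial Wronskians are all positive on an interval have positive determinants at increasing points [KS, Ch. XI, Thm. 1.1]. So Lemma 7 applies to $\sigma_j=L^{j-1}\omega_t\,dx$, and by (F3) it gives $\omega_t\in\mathcal P_n$. Let $t\downarrow0$ and apply Lévy's theorem again. ∎

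## 4. Proof of Theorem 3

We use the following observation.

**(O)** If Radon measures $\sigma_1,\dots,\sigma_k$ are linearly independent on an open set $V\subset\mathbb R$, there are $\varphi_i\in C_c^\infty(V)$ with *disjoint* supports such that $\det[\langle\sigma_j,\varphi_i\rangle]\ne0$.

Indeed, $\det[\sigma_j(dx_i)]$ is a nonzero measure on $V^k$. By antisymmetry its restriction to each hyperplane $x_i=x_j$ vanishes. So its support contains a point with distinct coordinates, and suitable $\varphi_i$ can be found near those coordinates.

In Steps 1–3 we assume $\mu\in\mathcal F_n$.

**Step 1: a singularity forces a differential equation.** Suppose that $L^k\mu$ is not a Radon measure for some $k\le n-1$, and take $k$ minimal. Choose $a\in E$ such that $L^k\mu$ is not a measure on any neighbourhood of $a$.

We claim that $\mu,\dots,L^{k-1}\mu$ are linearly dependent on $\mathbb R\setminus\{a\}$. If not, choose $\varphi_1,\dots,\varphi_k$ by (O). Apply (2) in size $k+1$, with $\varphi_{k+1}=\varphi$ supported in a fixed neighbourhood of $a$ at positive distance from the other supports.

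The integrand vanishes unless each of these $k+1$ separated sets contains exactly one $x_j$. So the right side is $O(\|\varphi\|_\infty)$. The left side is $\langle cL^k\mu+\sigma,\varphi\rangle$, where $c\ne0$ and $\sigma$ is a Radon measure. Hence $L^k\mu$ is a measure near $a$, a contradiction.

Let $q\neq0$ be a polynomial of least degree $r$ such that $q(L)\mu$ vanishes off $a$. By the claim, $r\le k-1\le n-2$. Since $q(L)\mu$ is a measure, it equals $c\delta_a$. By (F2), $q(z)\hat\mu(z)=c\,\kappa(az)$. As $\hat\mu\ne0$ near $0$, we have $c\ne0$. After rescaling $q$,
$$q(L)\mu=\delta_a,\qquad q(z)\hat\mu(z)=\kappa(az),\qquad q(0)=1. \tag{4}$$

**Step 2: in type B, $a=0$.** By minimality of $r$, we can apply (O) to $\mu,\dots,L^{r-1}\mu$ on $\mathbb R\setminus\{a\}$ and get $\varphi_1,\dots,\varphi_r$. Apply (2) in size $r+2\le n$ with two further functions $\chi,\psi$, supported in a fixed small neighbourhood of $a$. Here $\chi$ is fixed and equals $1$ near $a$.

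By (4), column operations turn the last two columns on the left into nonzero multiples of $\delta_a$ and $L\delta_a$. The matrix is then block triangular, and its determinant is $c'D\psi(a)$ with $c'\neq0$ independent of $\psi$. On the right, the integrand is bounded by a constant times
$$\sup_{x\ne y}\frac{|\chi(x)\psi(y)-\chi(y)\psi(x)|}{|x-y|}=O(\|\psi\|_{C^1}).$$
Thus $|a\psi''(a)+(\nu+1)\psi'(a)|=O(\|\psi\|_{C^1})$, which forces $a=0$.

In both types, $\kappa(az)$ now has no zeros. By (4), $q$ has no zeros on $Z$, so (S) holds.

**Step 3: moments.** Suppose instead that $\mu,\dots,L^{n-1}\mu$ are all Radon measures. They are linearly independent by (F2). By (O), choose $\varphi_1,\dots,\varphi_n$ with disjoint supports in some $[-R,R]$ such that $B=[\langle L^{j-1}\mu,\varphi_i\rangle]$ is invertible.

In (2), replace $\varphi_i$ by a function $\varphi$ supported in $\{|x|>R+1\}$. Where the integrand is nonzero, one coordinate $x_l$ lies in the support of $\varphi$, and $|\Delta(x)|\ge c(1+|x_l|)^{n-1}$. Hence
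$$\Big|\Big\langle\sum_j\operatorname{cof}_{ij}(B)\,L^{j-1}\mu,\ \varphi\Big\rangle\Big|\le \mathrm{const}\cdot\sup_x\frac{|\varphi(x)|}{(1+|x|)^{n-1}} .$$
So each of these $n$ combinations has a finite absolute moment of order $n-1$. The cofactor matrix is invertible, so (R) holds.

**Step 4: converses.** If (R) holds, the measure (1) is finite. By Lemma 7 and (F2), its transform is $\prod\hat\mu(z_j)$.

For (S), note that $\mathcal F_n$ and $\mathcal P_n$ are closed under convolution. They contain $\delta_a$, which corresponds to the matrix $aI$ in type A and to $0$ in type B. So it suffices to treat $\hat\mu_c(z)=(1-cz)^{-1}$.

In type A, $\mu_c$ has density $\pm c^{-1}e^{-x/c}$ on $\{\pm x>0\}$, with the sign of $\operatorname{Re}c$. In type B it has density
$$\frac{2}{c\,\Gamma(\nu+1)}(x/c)^{\nu/2}K_\nu\big(2\sqrt{x/c}\big).$$
For $c>0$ this follows by mixing the gamma laws with transforms $e^{tz}$ against $c^{-1}e^{-t/c}dt$. For other $c$ it follows by analytic continuation.

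Letting $n-1$ coordinates tend to $0$ in $\Phi_n$ gives
$$\Phi_n((0,\dots,0,x),z)=\gamma_{n-1}\,x^{1-n}\,\kappa(x\,\cdot)[z_1,\dots,z_n],$$
where the brackets denote a divided difference. The divided difference of $(1-cz)^{-1}$ is $c^{n-1}\prod(1-cz_j)^{-1}$. So the spectrum $(0,\dots,0,x)$, with $x$ distributed according to $\gamma_{n-1}^{-1}(x/c)^{n-1}\mu_c(dx)$, has transform $\prod\hat\mu_c(z_j)$. This measure is finite, and it is nonnegative for real $c$.

Under (S), $L\,q(L)\mu=L\delta_a$ is not a measure, and $r+1\le n-1$. Hence (R) and (S) exclude each other.

**Step 5: positivity forces real parameters.** Let $\mu\in\mathcal P_n$ be of kind (S), with $c=c_1$ not real. Let $q_1$ be the coefficientwise real part of $\prod_{j\ge2}(1-c_jz)$. Since $\mu$ is real, (F2) gives $q_1(L)\mu=\operatorname{Re}(\delta_a*\mu_c)$.

The density of this measure changes sign infinitely often. In type B this follows from $K_\nu(w)\sim\sqrt{\pi/(2w)}\,e^{-w}$. But the measure is the distributional limit of the functions $q_1(L)\omega_t$, and by (3) each of these has at most $r-1$ interior zeros. This is a contradiction. ∎

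**Corollary 8.** *In type A, $\mathcal P_n$ consists of the point masses and the laws with a $\mathrm{PF}_n$ density.*

*Proof.* Point masses correspond to scalar matrices. A $\mathrm{PF}_n$ density satisfies Theorem 1(b) by integration.

Conversely, let $\mu\in\mathcal P_n\subset\mathcal P_2$. By Theorem 3 for size $2$, $\mu$ is a point mass or has a density $f$ of bounded variation. Choose $f(x)=\frac12(f(x+)+f(x-))$, so that $\omega_t\to f$ everywhere. Each $\omega_t$ is continuous and satisfies (b), hence is $\mathrm{PF}_n$. Therefore so is $f$. ∎

**Remarks.**

1. It follows that a $\mathrm{PF}_n$ density either has a finite measure as its $(n-1)$-st derivative, or is a shifted convolution of at most $n-2$ one-sided exponential densities. This contains the necessity of the critical exponent $n-2$ for the two families in [S2, Kh]. Smoothness of $\mathrm{PF}_n$ functions is also studied in [Ka, Ch. 4], and I claim no priority for this scalar special case.

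2. The group $\mathrm{GL}_n(\mathbb C)$ reduces to type A by the comparison of spherical functions used in [Kl]. Let $P$ be the law of the logarithms of the squared singular values, and put
$$J(x)=\prod_{i<j}\frac{\sinh((x_j-x_i)/2)}{(x_j-x_i)/2}\ge1.$$
By the Gelfand–Naimark formula, the spherical transform of [FKK, §3] at $s_j=n+z_j$ equals $\widehat{J^{-1}P}(z)$. So the bi-invariant laws whose transform factorizes on these lines are exactly the normalized measures $JP_n$, with $\mu$ as in Corollary 8 and $\int J\,dP_n<\infty$.

## 5. Proof of Theorem 2

Put $u_j=D^{j-1}g$ and $\tau_0=1$. We use Jacobi's identity: if $A=\operatorname{Wr}(f_1,\dots,f_m,u)$ and $B=\operatorname{Wr}(f_1,\dots,f_m,v)$, then
$$AB'-A'B=\operatorname{Wr}(f_1,\dots,f_m)\operatorname{Wr}(f_1,\dots,f_m,u,v). \tag{5}$$

Monotonicity comes from an induction that lowers $n$ and raises $\nu$.

**Lemma 9.** *Let $\nu>-1$ be real, let $n\ge1$, and let $g$ be real analytic on $[0,\infty)$. Assume that*

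* *$\int_0^\infty(1+x)^{n-1}x^\nu|u_j|\,dx<\infty$ for all $j\ge1$;*
* *$\det[u_j(x_i)]_{i,j\le k}>0$ for all $k\le n$ and $0<x_1<\dots<x_k$.*

*Then $\tau_1,\dots,\tau_{n-1}$ are nonincreasing.*

*Proof.* For $n=1$ there is nothing to prove. Let $n\ge2$ and $v_j=-u_j'$. Since $\partial D_\nu=D_{\nu+1}\partial$, we have $v_j=D_{\nu+1}^{j-1}(-g')$. Also $(x^{\nu+1}v_j)'=-x^\nu u_{j+1}$.

Integration by parts against a cutoff $\chi(x/R)$, with $R\to\infty$, gives $\int_0^\infty x^\nu u_{j+1}\,dx=0$. Therefore
$$x^{\nu+1}v_j(x)=\int_x^\infty y^\nu u_{j+1}(y)\,dy .$$
This gives the first hypothesis for $-g'$, with parameters $(\nu+1,n-1)$.

For $k\le n-1$, integrate the positive function $\det[y_i^\nu u_j(y_i)]_{i,j\le k+1}$ over
$$0<y_1<x_1<y_2<\dots<x_k<y_{k+1}.$$
In the resulting determinant, add to each row all the rows below it. The first row becomes $(\int y^\nu g\,dy,0,\dots,0)$, so
$$\Big(\int_0^\infty y^\nu g\,dy\Big)\det[x_i^{\nu+1}v_j(x_i)]_{i,j\le k}>0 .$$
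Thus $-g'$ also satisfies the second hypothesis.

Put $\tau_k^+=\operatorname{Wr}(v_1,\dots,v_k)$ and $\tau_0^+=1$. By induction, $\tau_k^+$ is nonincreasing for $k\le n-2$. For $k\le n-1$, both $\tau_k$ and $\tau_k^+$ are nonnegative, by letting points coalesce. Their zeros are isolated, since they are Wronskians of linearly independent analytic functions.

Apply (5) with $(f_1,\dots,f_m)=(u_1,\dots,u_{k-1})$, $u=1$ and $v=u_k$. For $1\le k\le n-1$ this gives
$$\tau_{k-1}^+\,\tau_k'=(\tau_{k-1}^+)'\,\tau_k-\tau_{k-1}\,\tau_k^+\le0 .$$
Hence $\tau_k'\le0$. ∎

**Necessity.** Let $\omega$ be a Pólya weight. By admissibility, (F3) and (3), Lemma 9 applies to each $g_t$. By Theorem 1(c), the first $n$ Wronskians of $g_t$ are positive.

As $t\downarrow0$, we have $g_t\to g$ pointwise on $(0,\infty)$. So $g$ is nonincreasing and $U=(0,b)$. On $U$ the convergence holds locally in $C^{3n-3}$. Since $\tau_k$ involves derivatives of order at most $3k-3$, nonnegativity and monotonicity pass to the limit.

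**Sufficiency.** For $k\le n-1$, let $I_k\subset U$ be the set where $\tau_1,\dots,\tau_k>0$. It is an initial open interval, possibly empty, and $I_1=U$. On $I_k$ define
$$F_{k,j}=\operatorname{Wr}(u_1,\dots,u_{k-1},u_j)/\tau_k\qquad(k\le j\le n).$$
These functions are $C^1$, and $F_{k,k}=1$. By (5),
$$F_{k,j}'=\tau_{k-1}\tau_k^{-2}\operatorname{Wr}(u_1,\dots,u_k,u_j).$$
For $x_k<\dots<x_n$ in $I_k$, subtracting consecutive rows gives
$$\det[F_{k,j}(x_i)]_{i,j=k}^n=\int_{x_{i-1}<y_i<x_i}\det[F_{k,j}'(y_i)]_{i,j=k+1}^n\,dy. \tag{6}$$

We show by downward induction on $k$ that (6) is nonnegative. For $k=n-1$, the integrand is $\tau_{n-2}\tau_n/\tau_{n-1}^2\ge0$.

Let $k\le n-2$. On $I_{k+1}$ we have $F_{k,j}'=\tau_{k-1}\tau_{k+1}\tau_k^{-2}F_{k+1,j}$. So by induction the integrand is nonnegative when all $y_i$ lie in $I_{k+1}$.

On the interior of the interval $I_k\setminus I_{k+1}$ we have $\tau_{k+1}=0<\tau_k$. There $u_{k+1}$ is a linear combination of $u_1,\dots,u_k$ with constant coefficients. Applying $D$ shows that the same is true of $u_{k+2},\dots,u_n$. So all $F_{k,j}'$ vanish there, and the integrand is zero when some $y_i$ lies in that interior. This completes the induction.

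The case $k=1$ gives $\det[u_j(x_i)]\ge0$ for increasing points of $U$. The determinant vanishes if some $x_i>b$. Hence $\omega$ is a Pólya weight. ∎

## 6. Proof of Theorem 4, and an example

The proof is a matrix version of the probabilistic proof of Schoenberg's theorem [S1]. Put $N=n+\nu$. Let $G$ be an $n\times N$ matrix of independent standard complex Gaussians, independent of everything else. The property in (i) reads
$$\mathbb E\,e^{2i\operatorname{Re}\operatorname{tr}S^*X}=\det h(SS^*).$$

**(iii)⇒(ii).** By Corollary 8 there is an invariant Hermitian $n\times n$ matrix $Y$ with independent diagonal entries of law $\sigma$. By invariance, $v^*Yv\ge0$ almost surely for each $v$, so $Y\ge0$ almost surely. Then $X=Y^{1/2}G$ has Fourier transform $\mathbb E\,e^{-\operatorname{tr}SS^*Y}=\det h(SS^*)$.

**(ii)⇒(i)** is trivial.

**(i)⇒(iii).** The function $h$ is continuous and $|h|\le1$. For $T\ge0$, take $S=T^{1/2}G/\sqrt N$ and average over $G$. As $N\to\infty$ through the allowed values, the law of large numbers gives
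$$\mathbb E\,e^{-\operatorname{tr}TXX^*/N}=\mathbb E\det h\big(T^{1/2}GG^*T^{1/2}/N\big)\longrightarrow\det h(T).$$
The limit is continuous at $0$. So $XX^*/N$ converges in law to an invariant matrix $Y\ge0$ with Laplace transform $\det h(T)$. Its diagonal entries are independent, each with Laplace transform $h$. Corollary 8 gives (iii). ∎

**Example.** In type B, let $0>\zeta_1>\zeta_2>\cdots$ be the zeros of $\kappa$, and define $\mu$ by
$$\hat\mu(z)=\kappa(z)\Big/\prod_{j=1}^{n-1}(1-z/\zeta_j).$$
It is known that this function is positive definite, that is, $\mu\in\mathcal P_1$ [CC, GIT]. We show that $\mu\in\mathcal P_n\setminus\mathcal F_{n+1}$.

Put $\sigma_j=x^\nu\kappa(\zeta_jx)\mathbf 1_{[0,1]}\,dx$. Integration by parts shows that $(L-\zeta_j)\sigma_j$ is a nonzero multiple of $\delta_1$. By (F2) and partial fractions, $\mu,\dots,L^{n-1}\mu$ span the same space as $\sigma_1,\dots,\sigma_{n-1},\delta_1$. So (R) holds.

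By Sturm's theorem, the functions $\kappa(\zeta_jx)$, $j\le n-1$, form a Chebyshev system on $(0,1)$ [GIT, §7]. Hence the measure (1) has constant sign. Its mass is $1$, so $\mu\in\mathcal P_n$.

On the other hand, $L^n\mu$ is not a measure, and $\hat\mu$ has zeros on $Z$. So neither (R) nor (S) holds in size $n+1$.

Thus every inclusion $\mathcal P_{n+1}\subset\mathcal P_n$ is strict, and compactly supported factorizing laws exist for all $n$ and $\nu$. In this ensemble the largest singular value equals $1$ almost surely.

## 7. Proof of Theorem 5

Let $\phi$ be the characteristic function of $\mu$. The Fourier transform of $X$ at $S$ is $\prod\phi(s_j)$, where the $s_j$ are the eigenvalues of $S$. In particular, $X_{11}$ is independent of the complementary corner $Y$, which has size $m=n-1$.

### Case 1: for every real $a$, $Y-aI$ is invertible with positive probability

Fix $a$. Choose a smooth, invariant, compactly supported $F\ge0$ with $\mathbb EF(Y)>0$, such that $Y-aI$ is invertible on its support. By a partition of unity, it suffices to prove (i) for $\chi$ supported close to $a$. We may then assume that $Y-xI$ is invertible for all $Y\in\operatorname{supp}F$ and $x\in\operatorname{supp}\chi$.

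For a unit vector $v$, put $\psi_X(v)=v^*Xv$ and let $X_v$ be the compression of $X$ to $v^\perp$. Put $A_X(v)=\chi(\psi_X(v))F(X_v)$. Both $\psi_X$ and $A_X$ are smooth functions on the projective space $\mathbb P^{n-1}(\mathbb F)$, which has real dimension $\beta m$. Independence and invariance give
$$\mathbb EF(Y)\int e^{isx}\chi\,d\mu=\mathbb E\int_{\mathbb P^{n-1}(\mathbb F)}e^{is\psi_X(v)}A_X(v)\,dv .$$
We bound the inner integral uniformly in $X$.

The gradient of $\psi_X$ has norm $2|Xv-\psi_X(v)v|$. At a critical point the Hessian is $2(X_v-\psi_X(v)I)$, which is nondegenerate on the support of $A_X$. For $\|X\|\le R$, stationary phase with parameters [Hö, Thms. 7.7.1, 7.7.6] and compactness therefore give a uniform bound $O(|s|^{-\beta m/2})$.

Now let $\|X\|>R$, with $R$ large. On the support of $A_X$, the diagonal blocks $\psi_X(v)$ and $X_v$ are bounded, so $|\nabla\psi_X|\ge c\|X\|$. The phase $\psi_X/\|X\|$ has uniformly bounded derivatives of each order. The derivatives of $A_X$ of order $k$ are $O(\|X\|^k)$. So $k$ integrations by parts give the bound
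$$O\big((|s|\,\|X\|)^{-k}\|X\|^k\big)=O(|s|^{-k}).$$
Taking $k\ge\beta m/2$ proves (i).

### Case 2: for some real $a$, $Y-aI$ is almost surely singular

After a shift we may assume $a=0$.

**All moments are finite.** Let $H$ be a Hermitian $2\times2$ matrix with eigenvalues $\lambda_1,\lambda_2$. Each diagonal entry of a Haar conjugate of $H$ has the law of $\lambda_1B+\lambda_2(1-B)$, with $B$ beta distributed. So there is $\delta\in(0,1)$, independent of $H$, such that with probability at least $\frac12$ both entries have modulus at least $\delta\|H\|$.

Apply this to a $2\times2$ corner of $X$. With $p(t)=\Pr(|X_{11}|>t)$, we get $p(t)\le2p(\delta t)^2$. Choose $t_0>0$ with $2p(t_0)<1$. Then $2p(\delta^{-k}t_0)\le(2p(t_0))^{2^k}$. So $\mu$ has all moments, and by invariance so does $X$.

**The form of $\phi$.** Put $\alpha=2/\beta$. Consider any invariant complex measure of mass $1$ on Hermitian $m\times m$ matrices that has all absolute moments and has formal moment generating series $\prod_jM(s_j)$, with $M(0)=1$. We claim that its integral of $\det$, the product of the eigenvalues, is a nonzero multiple of the coefficient of $w^m$ in $M(w)^{-\alpha}$.

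Let $\mathsf P_\lambda$ be the Jack polynomials with parameter $\alpha$, and $\mathsf Q_\lambda$ their duals. By the zonal expansion [FK, Ch. XI], the coefficient of $\mathsf P_\lambda(s)$ in the moment series is a positive multiple of the integral of $\mathsf P_\lambda$.

By the Cauchy identity [M, §VI.10], the same coefficient is $\mathsf Q_\lambda(\rho)$. Here the specialization $\rho$ is defined on power sums by
$$\log M(w)=\sum_{k\ge1}\frac{p_k(\rho)\,w^k}{\alpha k}.$$
Now $\mathsf P_{(1^m)}=e_m=\det$, and $\mathsf Q_{(1^m)}$ is a positive multiple of $e_m$. Since $\sum_ke_k(\rho)(-w)^k=M(w)^{-\alpha}$, the claim follows.

Let $\mathcal I$ be the largest open interval containing $0$ on which $\phi\ne0$. For $s\in\mathcal I$, apply the claim to the law of $Y$ multiplied by $\phi(s)^{-m}e^{is\operatorname{tr}Y}$. Then $M(w)$ is the formal Taylor series of $\phi(s-iw)/\phi(s)$. Since $\det Y=0$ almost surely, the continuous branch of $\phi^{-\alpha}$ has vanishing $m$-th derivative on $\mathcal I$.

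So $\phi^{-\alpha}$ is a polynomial of degree $r\le m-1=n-2$ on $\mathcal I$. In particular $\phi$ cannot tend to $0$ at a finite endpoint, so $\mathcal I=\mathbb R$. The polynomial has no real zeros, and therefore
$$\phi(s)=\prod_{j=1}^r(1-ic_js)^{-\beta/2},\qquad\operatorname{Re}c_j\ne0 .$$
Because $\phi(-s)=\overline{\phi(s)}$, the multiset $\{c_j\}$ is closed under conjugation.

**The $c_j$ are real.** Assume $r\ge1$. Let $\epsilon=\operatorname{diag}(\epsilon_j)$, where $\epsilon_j$ is the sign of $\operatorname{Re}c_j$. For $N\ge n$, equip $\mathbb F^{N\times r}$ with the complex measure of mass $1$ whose density is proportional to
$$\exp\Big(-\sum_j\frac{(G^*G)_{jj}}{\epsilon_jc_j}\Big).$$
Its image $\Pi_N$ under $G\mapsto G\epsilon G^*$ has Fourier transform $\prod_{l=1}^N\phi(s_l)$. Thus $\Pi_n$ is the law of $X$.

Put $W=G^*G$. The nonzero eigenvalues $\lambda_1,\dots,\lambda_r$ of $G\epsilon G^*$ are those of $W^{1/2}\epsilon W^{1/2}$, so $\prod|\lambda_j|=\det W$. Lebesgue measure in $G$ pushes forward to a multiple of $(\det W)^{\beta(N-r+1)/2-1}dW$.

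Hence the distribution of $\lambda$ under $\Pi_N$ is a constant times $\prod|\lambda_j|^{\beta(N-n)/2}$ times its distribution under $\Pi_n$. Its mass is $1$, so the constant is positive. The distribution is therefore nonnegative for every $N\ge n$.

For $k\ge1$ we have
$$\int\sum_j\Big(\frac{2\lambda_j}{\beta N}\Big)^k\,d\Pi_N\longrightarrow\sum_jc_j^k\qquad(N\to\infty).$$
For real parameters with signs $\epsilon_j$, this follows from the law of large numbers for $W/N$, with convergence of moments. By Wick's formula the left side is a polynomial of degree $k$ in the parameters. So the convergence extends to complex parameters.

It follows that $\sum_jc_j^2\,q(c_j)^2\ge0$ for every real polynomial $q$. Suppose $c_1$ is not real. By interpolation, choose a real $q$ with $c_1q(c_1)=i$ and with $q(c_j)=0$ whenever $c_j\notin\{c_1,\bar c_1\}$. The sum is then negative, a contradiction.

So all $c_j$ are real, and $X$ has the Fourier transform of $\sum_jc_j\xi_j\xi_j^*$. This proves (ii). ∎
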